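\documentclass[DIV=13]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,microtype}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{| #1 |}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\czero}{$\Cc_0$}
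\newcommand{\MRP}{\textsc{mrp}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\setlist{itemsep=0.2ex, parsep=0.4ex}
\setlist[enumerate]{label=\alph*\textup{)}}
\title{Automatic maximal regularity\\ on subspaces of $\Ll^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-4ex}
\begin{abstract}
\noindent\textbf{Abstract.}
Kalton and Lancien asked in 2000 whether some $\Ll^p$ space, $1\le p<\infty$, has a non-Hilbertian subspace on which every bounded analytic semigroup has maximal regularity. We show that this happens exactly for $p<2$. In this range we construct an infinite-dimensional reflexive subspace $X$ of $\Ll^p$ on which every \czero-semigroup is uniformly continuous, so that even continuous and $\Ll^1$-maximal regularity are automatic. The space $X\oplus\ell^2$ is a second example, and it carries unbounded generators. Both facts follow from a description of the operators on $X$: each is a scalar plus an operator with compact square, and on bounded sets the scalar is continuous for the weak operator topology.
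\end{abstract}

\section{Introduction}\label{sec:intro}
How regular the solutions of a linear evolution equation are depends on the generator and on the Banach space in which the equation is posed. This paper is about how much regularity the space alone can enforce.

Let $A$ generate a \czero-semigroup $T$ on a complex Banach space $X$. For smooth $f\colon[0,1]\to X$ put
\[
\Phi f\coloneqq A\int_0^{\,\cdot\,}T(\,\cdot\,-s)f(s)\dd s .
\]
The operator $A$ has maximal $\Ll^q$-regularity if $\Phi$ extends boundedly to $\Ll^q([0,1];X)$. Continuous maximal regularity is defined in the same way with $\Cc([0,1];X)$. For $1<q<\infty$ the property does not depend on $q$, and we call it \emph{maximal regularity}. Following \cite{KL1}, the space $X$ has the \emph{maximal regularity property} (\MRP) if every generator of a bounded analytic semigroup on $X$ has maximal regularity. It has the \emph{Lotz property} if every \czero-semigroup on $X$ has a bounded generator.

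Our starting point is the work of Preu\ss ler and Schwenninger \cite{PS}. They show that geometric assumptions, such as reflexivity or nontrivial type, make endpoint estimates for $\Phi$ and its structured versions improve by themselves. For $\Phi$ itself this leads back to the theorems of Baillon \cite{Bai} and Guerre-Delabri\`ere \cite{GD}: on a reflexive space only bounded generators have continuous or $\Ll^1$-maximal regularity. The Lotz property comes up in their discussion of these theorems. The question on input-to-state stability that was left open in \cite{PS} has since been settled in \cite{APS}.

We ask whether the geometry can supply the estimate for $\Phi$ in the first place, for all generators at once. For $1<q<\infty$ this is Brezis' problem of describing the spaces with the \MRP. Hilbert spaces have the property \cite{dS}, and Kalton and Lancien \cite{KL1} proved that $\Ll^p([0,1])$ does not if $1<p<\infty$ and $p\ne2$. They left open whether a non-Hilbertian \emph{subspace} of $\Ll^p$, $1\le p<\infty$, can have it \cite[Sect.\ 4, item 2]{KL1}. We answer this for every $p$.

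\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. Then $\Ll^p([0,1])$ has a closed subspace that has the \MRP{} and is not isomorphic to a Hilbert space if and only if $p<2$. More precisely, for $p<2$ there is an infinite-dimensional reflexive subspace $X\subset\Ll^p([0,1])$ such that:
\begin{enumerate}
\item every \czero-semigroup on $X$ is uniformly continuous;
\item the space $X\oplus\ell^2$, which also embeds into $\Ll^p([0,1])$, has the \MRP.
\end{enumerate}
\end{theorem}

The case $p\ge2$ follows quickly from known results. For $p<2$ the theorem rests on the following statement about bounded operators.

\begin{theorem}\label{thm:operators}
Let $1<p<2$. There are an infinite-dimensional closed subspace $X\subset\Ll^p([0,1])$ and a bounded linear functional $\chi$ on $\LL(X)$ with $\chi(\id)=1$ such that:
\begin{enumerate}
\item on bounded subsets of $\LL(X)$, the functional $\chi$ is continuous for the weak operator topology;
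\item $S_1S_2$ is compact whenever $\chi(S_1)=\chi(S_2)=0$.
\end{enumerate}
\end{theorem}

The link between the two theorems is short. By a), $\chi(\lambda R(\lambda,A))\to1$ as $\lambda\to\infty$. By b), the resolvent is then a Fredholm operator, and so $A$ is bounded.

\subsection{Literature overview}
Among spaces with an unconditional basis, and among separable Banach lattices, the \MRP{} characterizes Hilbert spaces \cite{KL1}. Explicit semigroups without maximal regularity were given in \cite{Fac}. A UMD space with the \MRP{} and a finite-dimensional decomposition is isomorphic to an $\ell^2$-sum of finite-dimensional spaces \cite{KL2}. All these results build semigroups from Schauder decompositions, which a subspace of $\Ll^p$ need not have.

Lotz \cite{Lotz} proved that Grothendieck spaces with the Dunford--Pettis property, for instance $\Ll^\infty$, admit only bounded generators. Semigroups on hereditarily indecomposable spaces were studied in \cite{RR}. The work closest to Theorem \ref{thm:main} is the recent paper of Ara\'ujo, Azevedo, Bezerra and Barbosa \cite{AABB}. They obtain separable reflexive Lotz spaces by passing to subspaces without the compact approximation property inside certain hereditarily indecomposable spaces. Their examples do not embed into any $\Ll^p$ with $p<\infty$, since every infinite-dimensional closed subspace of $\Ll^p$ contains some $\ell^q$ \cite{Ald,KM}. Our route to the Lotz property also combines a shortage of operators with a failure of approximation. The difficulty is to produce both inside $\Ll^p$. Reflexive spaces on which every operator is a scalar plus a power-compact operator go back to Argyros and Motakis \cite{AM}; their space is again hereditarily indecomposable.

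Several classical ideas enter the construction. The norm is a variant of the method of means of Lions and Peetre \cite{LP}. Twisting a vector according to the size of its coordinates is the idea behind the Kalton--Peck spaces \cite{KPeck}. Patterns that recur at all scales were used by Lindenstrauss and Tzafriri \cite{LTO} to construct Orlicz sequence spaces without a complemented $\ell^q$. Finally, $\chi$ is a limit of normalized traces with summable differences, as in the work of Enflo \cite{Enf} and Szankowski \cite{Sza}. The additional step taken here is to connect the action of an operator on \emph{every} weakly null sequence to this one limit.

\subsection{Structure of the paper}
Section \ref{sec:spaces} associates a subspace of $\Ll^p$ with each slowly varying path of invertible matrices. It shows that an operator on this subspace satisfies estimates for the translates of the path too, provided it is tested against functionals with little overlap. We then fix a particular path.

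Section \ref{sec:abstract} contains the proof of Theorem \ref{thm:operators}. The translates force every operator to almost commute with four shift operators. Applying these shifts at random reduces the overlap. This gives access to longer translations, which in turn give better commutator estimates. The errors in this iteration are summable.

Section \ref{sec:applications} deduces Theorem \ref{thm:main} and gives consequences for ergodic theory and invariant subspaces. An interpolation lemma is proved in the appendix.

\subsection{Terminology and notation}
All spaces are complex. The dual of $X$ is $X'$, the algebra of bounded operators on $X$ is $\LL(X)$, and $R(\lambda,A)=(\lambda-A)^{-1}$. The exponent conjugate to $q$ is $q'$.

Let $\Gamma$ be the set of finite words in the letters $0$ and $1$, including the empty word $\emptyset$. We write $\abs a$ for the length of a word and $ab$ for concatenation. In Sections \ref{sec:spaces} and \ref{sec:abstract}, $\ell^q$ means $\ell^q(\Gamma)$, its unit vectors are $e_a$, and $c_{00}$ is their linear span. We use the bilinear pairing $\spr xy=\sum_a x(a)y(a)$. A \emph{matrix} is a $\Gamma\times\Gamma$ matrix with finitely many nonzero entries in each row and each column. Thus a matrix $G$ and its transpose $G^\top$ both act on $c_{00}$.

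In Sections \ref{sec:spaces} and \ref{sec:abstract} and in the appendix we fix $1<p<2$ and put
\[
\delta\coloneqq\frac12\Bigl(\frac1p-\frac12\Bigr),\qquad
\frac1r\coloneqq\frac1p-\delta=\frac12+\delta,\qquad
\theta\coloneqq2^{\delta/2}\in(1,2).
\]
The letter $C$ denotes constants that depend only on $p$.

\section{Paths of matrices and subspaces of $\Ll^p$}\label{sec:spaces}
\subsection{The space associated with a path}
Let $\mu$ be the measure on $\Z\times\Gamma$ with $\mu\{(t,a)\}=2^{-t}$. We write a function on $\Z\times\Gamma$ as a sequence $f=(f_t)_{t\in\Z}$ of functions on $\Gamma$, and we call $t$ the \emph{scale}. Put
\[
\Sigma\coloneqq\Ll^p(\mu)+\Ll^2(\mu),\qquad
\norm f_{\cap}\coloneqq\max\{\norm f_{\Ll^p(\mu)},\norm f_{\Ll^2(\mu)}\},\qquad
\norm g_{*}\coloneqq\max\{\norm g_{\Ll^{p'}(\mu)},\norm g_{\Ll^2(\mu)}\}.
\]
The space $\Sigma$ carries the usual norm of a sum, whose dual norm is $\norm{\,\cdot\,}_*$.

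By a theorem of Johnson, Maurey, Schechtman and Tzafriri, $\Ll^p(0,\infty)+\Ll^2(0,\infty)$ is isomorphic to $\Ll^p([0,1])$ for $1<p<2$; see \cite[Sect.\ 8]{JMST} or \cite[Thm.\ 2.f.1]{LT}. Representing the atoms of $\mu$ by disjoint intervals shows that $\Sigma$ is isomorphic to a closed subspace of $\Ll^p([0,1])$.

\begin{definition}
A \emph{path} is a sequence $G=(G_t)_{t\in\Z}$ of matrices, invertible within the class of matrices, such that $G_0=\id$ and
\[
\norm{G_tG_s^{-1}}_{\LL(\ell^q)}\le\theta^{\abs{t-s}}\qquad(s,t\in\Z,\ q\in\{p,2\}).
\]
For $x\in c_{00}$, finitely supported functions $f,g$ on $\Z\times\Gamma$ and an integer $v\ge0$, let
\[
J_Gx\coloneqq(2^{t/r}G_tx)_{t\in\Z},\qquad
Q_{G,v}f\coloneqq\sum_s2^{-s/r}G_{s+v}^{-1}f_s,\qquad
\tilde Q_{G,v}g\coloneqq\sum_t2^{-t/r'}G_{t+v}^{\top}g_t .
\]
\end{definition}

The following lemma is the equivalence of the two Lions--Peetre descriptions of a real interpolation space, adapted to paths. It is proved in Appendix \ref{sec:appendix}.

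\begin{lemma}\label{lem:means}
Let $G$ be a path.
\begin{enumerate}
\item Every finitely supported $f$ satisfies $\norm{J_GQ_{G,0}f}_\Sigma\le C\norm f_\cap$. In particular, $J_Gx\in\Sigma$ for all $x\in c_{00}$.
\item For every $x\in c_{00}$ there is a finitely supported $f$ with $Q_{G,0}f=x$ and $\norm f_\cap\le C\norm{J_Gx}_\Sigma$.
\end{enumerate}
\end{lemma}

Let $X_G$ be the completion of $c_{00}$ in the norm $\norm{J_Gx}_\Sigma$. It is infinite-dimensional and isomorphic to a closed subspace of $\Ll^p([0,1])$, and hence reflexive. The definitions give
\begin{equation}\label{eq:duality}
\spr{x}{\tilde Q_{G,0}g}=\int (J_Gx)\,g\dd\mu .
\end{equation}
Hence every element of $c_{00}$ acts as a bounded functional on $X_G$, with $\norm{\tilde Q_{G,0}g}_{X_G'}\le\norm g_*$, and \eqref{eq:duality} extends to all $x\in X_G$. Taking $f$ and $g$ supported at scale $0$ gives $\norm{e_a}_{X_G}\le C$ and $\norm{e_a}_{X_G'}\le1$.

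For the constant path, $X_G$ is $\ell^r$. In general one may think of $G_t$ as twisting those coordinates of a unit vector whose modulus is about $2^{-t/r}$. A normalized sum of $2^v$ disjoint vectors then sees the path translated by $v$. The next subsection makes this precise.

\subsection{Random pairs and translation of the path}
\begin{definition}
A \emph{random pair} $(f,g)$ consists of two maps from a finite probability space into the finitely supported functions on $\Z\times\Gamma$. We put
\[
\norm f_\cap\coloneqq\max_\omega\norm{f(\omega)}_\cap,\qquad
\norm g_*\coloneqq\max_\omega\norm{g(\omega)}_*,\qquad
\rho(g)\coloneqq\max_{(t,a)}\Prob\bigl(g_t(a)\ne0\bigr).
\]
The pair is \emph{normalized} if $\norm f_\cap\le1$ and $\norm g_*\le1$. It is \emph{carried by} $I\subset\Z$ if $f_t=g_t=0$ for all $t\notin I$.
\end{definition}

\begin{lemma}\label{lem:translate}
Let $G$ be a path, $S\in\LL(X_G)$ and $v\ge0$ an integer. If $(f,g)$ is a random pair with $\rho(g)\le2^{-v}$, then
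\[
\abs{\E\spr{SQ_{G,v}f}{\tilde Q_{G,v}g}}\le C\norm S\,\norm f_\cap\norm g_* .
\]
\end{lemma}
\begin{proof}
We may assume that the pair is normalized. Let $k=2^v$. Take independent copies $(f^i,g^i)$, $1\le i\le k$, of the pair and independent random signs $\zeta_i$. Define
\[
F_{s+v}\coloneqq\sum_{i=1}^k\zeta_if^i_s,\qquad H_{t+v}\coloneqq\sum_{i=1}^k\zeta_ig^i_t .
\]
Then $Q_{G,0}F=k^{-1/r}\sum_i\zeta_iQ_{G,v}f^i$ and $\tilde Q_{G,0}H=k^{-1/r'}\sum_i\zeta_i\tilde Q_{G,v}g^i$. Averaging over the signs removes the mixed terms. By Lemma \ref{lem:means}~a) and \eqref{eq:duality},
\[
\abs{\E\spr{SQ_{G,v}f}{\tilde Q_{G,v}g}}=\abs{\E\spr{SQ_{G,0}F}{\tilde Q_{G,0}H}}
\le C\norm S\,\bigl(\E\norm F_\cap^2\bigr)^{1/2}\bigl(\E\norm H_*^2\bigr)^{1/2}.
\]
Translating the scale by $v$ multiplies the norm of $\Ll^q(\mu)$ by $k^{-1/q}$. For $q\in\{p,2\}$ the space $\Ll^q(\mu)$ has Rademacher type $q$, see \cite[Sect.\ 6.2]{AK}. Therefore $\E\norm F_\cap^2\le C$ and $\E\norm H_{\Ll^2(\mu)}^2\le1$.

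It remains to estimate $H$ in $\Ll^{p'}(\mu)$. Fix $(t,a)$, and let $\nu_i$ be the number of indices $j\ne i$ with $g^j_t(a)\ne0$. H\"older's inequality gives
\[
\Bigl|\sum_i\zeta_ig^i_t(a)\Bigr|^{p'}\le\sum_i(1+\nu_i)^{p'-1}\abs{g_t^i(a)}^{p'} .
\]
The variable $\nu_i$ is independent of $g^i$ and binomially distributed, with mean at most $k\rho(g)\le1$. Hence $\E\,\e^{\nu_i}\le\e^{\e-1}$, and so $\E(1+\nu_i)^{p'-1}\le C$. Integration over $(t,a)$ yields
\[
\E\norm H_{\Ll^{p'}(\mu)}^{p'}\le Ck^{-1}\sum_i\E\norm{g^i}_{\Ll^{p'}(\mu)}^{p'}\le C .
\]
Since $p'>2$, this completes the proof.
\end{proof}

\subsection{A recurrent path}\label{sec:path}
\subsubsection{Shifts and reflections}
Let $\phi\colon\Gamma\to\Gamma$ be one of the four maps $a\mapsto0a$, $a\mapsto1a$, $a\mapsto a0$, $a\mapsto a1$. The \emph{shift} $U_\phi e_a\coloneqq e_{\phi(a)}$ is an isometry on every $\ell^q$, and $U_\phi^\top U_\phi=\id$.

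For $j\in\{0,1\}$, let $W_{\phi,j}$ exchange $e_a$ and $e_{\phi(a)}$ whenever $\abs a\equiv j\pmod 2$, and fix all other unit vectors. This is well defined because $\phi$ is injective and changes the parity of the length. Let also $W_0e_a\coloneqq(-1)^{\abs a}e_a$. These nine \emph{reflections} are symmetric signed permutation matrices with square $\id$, and
\begin{equation}\label{eq:shift}
U_\phi=\tfrac12W_{\phi,0}(\id+W_0)+\tfrac12W_{\phi,1}(\id-W_0).
\end{equation}
Let $\PP=\{P_1,\dots,P_{18}\}$ consist of the projections $\frac12(\id\pm W)$, where $W$ is one of the reflections. They are contractive on every $\ell^q$. For $P\in\PP\cup\{\id\}$ and $h\in\Z$ put
\[
\theta^{hP}\coloneqq\id+(\theta^h-1)P=\theta^h\id+(1-\theta^h)(\id-P).
\]
The two expressions show that, on every $\ell^q$,
\begin{equation}\label{eq:norms}
\norm{\theta^{hP}}\le\theta^h\quad\text{and}\quad\norm{\theta^{-hP}}\le1\qquad(h\ge0).
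\end{equation}
A \emph{step} is a matrix $\theta^{hP}$ with $\abs h\le1$.

Matrices act on functions on $\Z\times\Gamma$ scale by scale. Reflections and shifts do not increase $\rho(g)$. A linear combination of the identity and one reflection at most doubles $\rho(g)$. This remains true if a different nonrandom combination is used at each scale.

\subsubsection{Patterns}
For $n\ge1$ let
\[
\kappa_n\coloneqq10^n,\qquad N_n\coloneqq140\kappa_{n+1}^2,\qquad L_n\coloneqq N_1\cdots N_n,\qquad L_0\coloneqq1 .
\]
We will use that
\begin{equation}\label{eq:growth}
\kappa_1+\dots+\kappa_{n-1}\le\kappa_n/9,\qquad L_n\ge n+4,\qquad\log L_n=O(n^2).
\end{equation}
The set
\[
\VV_n\coloneqq\{\theta^{hP}:P\in\PP\cup\{\id\},\ 0\le h\le\kappa_n\}
\]
has at most $20\kappa_n$ elements. Fix an injection $\sigma_n\colon\VV_{n+1}\to\{0,\dots,20\kappa_{n+1}-1\}$.

For $V\in\VV_{n+1}$ we define a pattern $\pi_n(\,\cdot\,,V)\colon\{0,\dots,N_n-1\}\to\VV_n$. We call the integers $0\le m<140\kappa_{n+1}$ \emph{sites}; the site $m$ is located at $m\kappa_{n+1}$. Twenty sites are \emph{occupied}:
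\begin{itemize}
\item The sites $m=1$ and $m=3+7\sigma_n(V)$ carry a \emph{peak}. For $\abs d\le\kappa_n$ we put
\[
\pi_n(m\kappa_{n+1}+d,V)\coloneqq\theta^{\kappa_n-\abs d}\id .
\]
\item The sites $m=7i$, $1\le i\le18$, carry a \emph{plateau}. For $\abs d\le2\kappa_n$ we put
\[
\pi_n(m\kappa_{n+1}+d,V)\coloneqq\theta^{\min\{\kappa_n,\,2\kappa_n-\abs d\}P_i}.
\]
\end{itemize}
All other values of the pattern are $\id$. Neighbouring sites are $10\kappa_n$ apart, so these pieces do not overlap. Consecutive values of a pattern differ by a step, and
\begin{equation}\label{eq:ends}
\pi_n(0,V)=\pi_n(N_n-1,V)=\id .
\end{equation}
The plateaus will produce commutator estimates. The distance between the peaks records $V$, and this will allow us to pass from level $n$ to level $n+1$.

\subsubsection{Definition of the space}
For $t\in\Z$ and $n\ge1$, the $n$th \emph{digit} $d_n(t)\in\{0,\dots,N_n-1\}$ is the residue of $\lfloor t/L_{n-1}\rfloor$ modulo $N_n$. For fixed $t$ and all large $n$ it equals $0$ or $N_n-1$. By \eqref{eq:ends}, the downward recursion
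\[
\gamma_n(t)\coloneqq\pi_n\bigl(d_n(t),\gamma_{n+1}(t)\bigr)
\]
therefore has a unique solution $\gamma_n(t)\in\VV_n$, and $\gamma_n(t)=\id$ for large $n$. The matrix $\gamma_n(t)$ depends only on the digits $d_j(t)$ with $j\ge n$. For $n\ge0$ put
\[
G^n_t\coloneqq\gamma_{n+1}(t)\gamma_{n+2}(t)\gamma_{n+3}(t)\cdots .
\]
An \emph{$n$-block} is an integer interval $[jL_n,(j+1)L_n)$ with $j\in\Z$.

\begin{lemma}\label{lem:path}
The sequence $G^n$ is constant on $n$-blocks, and $G^n_{t+1}(G^n_t)^{-1}$ is always a step. In particular, $G^n$ is a path.
\end{lemma}
\begin{proof}
The digits $d_j$ with $j>n$ are constant on $n$-blocks, which gives the first claim. Moreover, $G^n_{-1}=G^n_0=\id$.

For $t\ne-1$, let $m$ be the largest index with $d_m(t+1)\ne d_m(t)$. We may assume $m>n$. The digits with index $j<m$ pass from $N_j-1$ to $0$, so $\gamma_j(t)=\gamma_j(t+1)=\id$ for these $j$. The factors with $j>m$ do not change, and $d_m$ increases by one. Hence $G^n_{t+1}(G_t^n)^{-1}=\gamma_m(t+1)\gamma_m(t)^{-1}$ is a step. The last claim now follows from \eqref{eq:norms}.
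\end{proof}

We define $X\coloneqq X_{G^0}$ and abbreviate $J_{G^n}$, $Q_{G^n,v}$, $\tilde Q_{G^n,v}$ to $J_n$, $Q_{n,v}$, $\tilde Q_{n,v}$. We have $G^0_t=\gamma_1(t)\cdots\gamma_n(t)G^n_t$. By \eqref{eq:norms} and \eqref{eq:growth}, $\norm x_n\coloneqq\norm{J_nx}_\Sigma$ is therefore an equivalent norm on $X$, with
\begin{equation}\label{eq:equivalent}
\norm x_n\le\norm x_X\le\theta^{10\kappa_n/9}\norm x_n .
\end{equation}

\section{Main abstract results}\label{sec:abstract}
We now prove Theorem \ref{thm:operators} for the space $X$ just defined. Fix $S\in\LL(X)$ with $\norm S\le1$. For a random pair $(f,g)$ and integers $n,v\ge0$, put
\[
\bb_{n,v}(f,g)\coloneqq\E\spr{SQ_{n,v}f}{\tilde Q_{n,v}g},\qquad\text{and let}\qquad\epsilon_n\coloneqq\theta^{-8\kappa_n/9}.
\]

\subsection{Commutator estimates}
\begin{lemma}\label{lem:basic}
Let $n\ge1$, let $0\le u,v\le2L_n$ be integers, and let $(f,g)$ be a random pair.
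\begin{enumerate}
\item There is a pair $(f',g')$, carried by the same scales, such that $\bb_{n,u}(f,g)=\bb_{n,v}(f',g')$ and
\[
\norm{f'}_\cap\le4\norm f_\cap,\qquad\norm{g'}_*\le4\norm g_*,\qquad\rho(g')\le4\rho(g).
\]
\item If $\rho(g)\le2^{4-3L_n}$, then
\[
\abs{\bb_{n,v}(f,g)}\le C\theta^{\kappa_n/9}\,\norm{(\gamma_n(s+v)f_s)_s}_\cap\,\norm{(\gamma_n(t+v)^{-1}g_t)_t}_* .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a), take
\[
f'_s=G^n_{s+v}(G^n_{s+u})^{-1}f_s,\qquad g'_t=\bigl(G^n_{t+u}(G^n_{t+v})^{-1}\bigr)^\top g_t .
\]
By Lemma \ref{lem:path}, both matrices are products of at most two steps.

For b), recall that the matrices $\gamma_j(t)$ are symmetric. Hence $\bb_{n,v}(f,g)=\bb_{0,v}(f'',g'')$, where
\[
f''_s=\gamma_1(s+v)\cdots\gamma_n(s+v)f_s,\qquad g''_t=\gamma_1(t+v)^{-1}\cdots\gamma_n(t+v)^{-1}g_t .
\]
We have $\rho(g'')\le2^{n+4-3L_n}\le2^{-2L_n}\le2^{-v}$, so Lemma \ref{lem:translate} applies. The first $n-1$ factors are estimated by \eqref{eq:norms} and \eqref{eq:growth}.
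\end{proof}

\begin{definition}
A set $I\subset\Z$ is \emph{$(n,u)$-aligned} if for every $P\in\PP$ there is an integer $0\le v\le2L_n$ such that
\[
\gamma_n(t+v)=\theta^{\kappa_nP}\quad\text{and}\quad G^n_{t+v}=G^n_{t+u}\qquad\text{for all }t\in I.
\]
\end{definition}

We also need a way to reduce the overlap $\rho(g)$. Let $w$ be a uniformly distributed word of length $l$, independent of $(f,g)$. Apply the isometry $e_a\mapsto e_{aw}$ to both $f$ and $g$, and call the resulting pair $(f^{(l)},g^{(l)})$. We say that we have \emph{appended $l$ random letters}. This changes neither the norms nor the scales, and
\begin{equation}\label{eq:append}
\rho(g^{(l)})\le2^{-l}\rho(g).
\end{equation}

\begin{lemma}\label{lem:commute}
Let $(f,g)$ be a normalized pair that is carried by an $(n,u)$-aligned set and satisfies $\rho(g)\le2^{2-3L_n}$. Write $\bb=\bb_{n,u}$. Then:
\begin{enumerate}
\item $\abs{\bb((\id-P)f,Pg)}\le C\epsilon_n$ for every $P\in\PP$;
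\item $\abs{\bb(U_\phi f,g)-\bb(f,U_\phi^\top g)}\le C\epsilon_n$ for each of the four shifts;
\item $\abs{\bb(f^{(l)},g^{(l)})-\bb(f,g)}\le Cl\epsilon_n$ for every $l\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Choose $v$ as in the definition of alignment. On pairs carried by the aligned set we have $\bb=\bb_{n,v}$. Moreover, $\theta^{\kappa_nP}(\id-P)=\id-P$ and $\theta^{-\kappa_nP}P=\theta^{-\kappa_n}P$. Now apply Lemma \ref{lem:basic}~b).

b) Let $W$ be a reflection and $P_\pm=\frac12(\id\pm W)$. By a),
\[
\abs{\bb(Wf,g)-\bb(f,Wg)}=2\abs{\bb(P_+f,P_-g)-\bb(P_-f,P_+g)}\le C\epsilon_n .
\]
The hypotheses on $(f,g)$ are preserved when a reflection is applied to $f$ or to $g$. We can therefore move the reflections in \eqref{eq:shift} from $f$ to $g$ one at a time.

c) Part b), applied to $(f,U_\phi g)$, gives $\abs{\bb(U_\phi f,U_\phi g)-\bb(f,g)}\le C\epsilon_n$. The pair $(U_\phi f,U_\phi g)$ again satisfies the hypotheses. Iterate this along a fixed word of length $l$, and then average over the word.
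\end{proof}

\subsection{The scalar part of an operator}
Consider the normalized traces
\[
\chi_m(S)\coloneqq2^{-m}\sum_{\abs w=m}\spr{Se_w}{e_w}.
\]
Put
\[
I_n\coloneqq\{t\in\Z:\abs t<L_{n-1}\},\qquad\eta_n\coloneqq\sum_{j\ge n}L_{j+1}\epsilon_j .
\]
By \eqref{eq:growth} the series converges, and $\eta_n=o(\theta^{-3\kappa_n/4})$. We call a random pair \emph{$n$-sparse} if it is normalized and $\rho(g)\le2^{-3L_n}$.

\begin{proposition}\label{prop:trace}
The limit $\chi(S)\coloneqq\lim_m\chi_m(S)$ exists, uniformly for $\norm S\le1$. If $\chi(S)=0$, then every $n$-sparse pair carried by $I_n$ satisfies $\abs{\bb_{n,0}(f,g)}\le C\eta_n$.
\end{proposition}
\begin{proof}
We first check that $I_n$ is $(n,0)$-aligned. For $t\in I_n$ we have $G^n_t=\id$. Let $v=7i\kappa_{n+1}L_{n-1}$ with $1\le i\le18$. Then $t+v\in[0,L_n)$, so $G^n_{t+v}=\id$ as well. The digit $d_n(t+v)$ is $7i\kappa_{n+1}$ or $7i\kappa_{n+1}-1$, and hence $\gamma_n(t+v)=\theta^{\kappa_nP_i}$.

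On pairs carried by $I_n$, all the forms $\bb_{j,0}$ with $j\ge n$ coincide with
\[
\bb_\infty(f,g)\coloneqq\E\spr{Sx}{y},\qquad x\coloneqq\sum_s2^{-s/r}f_s,\quad y\coloneqq\sum_t2^{-t/r'}g_t .
\]
Let $(f,g)$ be $n$-sparse and carried by $I_n$. We append random letters in stages. For the first $3L_{n+1}$ letters we use Lemma \ref{lem:commute}~c) at level $n$. The pair is then $(n+1)$-sparse by \eqref{eq:append}. For the next $3L_{n+2}$ letters we use the lemma at level $n+1$, and so on. This gives
\begin{equation}\label{eq:cauchy}
\abs{\bb_\infty(f^{(l)},g^{(l)})-\bb_\infty(f,g)}\le C\eta_n\qquad\text{for all }l\ge0 .
\end{equation}
Apply this to the pair carried by $\{0\}$ with $f_0=g_0=e_w$, where $w$ is a uniformly distributed word of length $m\ge3L_n$. We obtain $\abs{\chi_{m+l}(S)-\chi_m(S)}\le C\eta_n$, which proves the first assertion.

For $a,b\in\Gamma$ let
\[
c_m(a,b)\coloneqq2^{-m}\sum_{\abs w=m}\spr{Se_{aw}}{e_{bw}} .
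\]
These numbers are uniformly bounded. We claim that
\begin{equation}\label{eq:offdiagonal}
\lim_{m\to\infty}c_m(a,b)=\begin{cases}\chi(S)&\text{if }a=b,\\0&\text{if }a\ne b.\end{cases}
\end{equation}
Let $i$ and $j$ be letters. Apply Lemma \ref{lem:commute}~b), at levels tending to infinity with $m$, to the shift $e_c\mapsto e_{ic}$ and the pair $f_0=e_{aw}$, $g_0=e_{jbw}$. It shows that
\[
c_m(ia,ib)-c_m(a,b)\to0,\qquad c_m(ia,jb)\to0\quad\text{if }i\ne j.
\]
This reduces \eqref{eq:offdiagonal} to the case where one of the words is empty. If both are, then $c_m(\emptyset,\emptyset)=\chi_m(S)$. If only the second is empty, we split off the first letter of $w$ and get
\[
c_{m+1}(ja,\emptyset)=\tfrac12\bigl(c_m(ja0,0)+c_m(ja1,1)\bigr)=\tfrac12c_m(aj,\emptyset)+o(1).
\]
Thus the maximum of $\limsup_m\abs{c_m(b,\emptyset)}$ over all words $b$ of a given positive length is at most half of itself, and so it vanishes. The case where only the first word is empty is symmetric. This proves \eqref{eq:offdiagonal}.

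Finally, $\bb_\infty(f^{(l)},g^{(l)})=\E\sum_{a,b}x(a)y(b)c_l(a,b)$ is a finite sum. If $\chi(S)=0$, it tends to zero as $l\to\infty$, and the second assertion follows from \eqref{eq:cauchy}.
\end{proof}

\subsection{Passing to arbitrary scales}
A weakly null sequence in $X$ may occupy scales that grow arbitrarily fast. We therefore have to remove the restriction to $I_n$. This is the purpose of the peaks.

\begin{proposition}\label{prop:allscales}
There is $n_0$, depending only on $p$, with the following property. If $\chi(S)=0$ and $n\ge n_0$, then every $n$-sparse pair satisfies
\[
\abs{\bb_{n,0}(f,g)}\le\theta^{-3\kappa_n/4}.
\]
\end{proposition}
\begin{proof}
Fix a finite set $K\subset\Z$. Let $\beta_n$ be the supremum of $\abs{\bb_{n,0}(f,g)}$ over all $n$-sparse pairs carried by $K$. We will show that
\begin{equation}\label{eq:recursion}
\beta_n\le CL_{n+1}^5(\epsilon_n+\beta_{n+1}),
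\end{equation}
with $C$ independent of $K$.

This implies the proposition. Indeed, by \eqref{eq:growth} we can choose $n_0$ such that
\[
CL_{n+1}^5\bigl(\epsilon_n+\theta^{-3\kappa_{n+1}/4}\bigr)\le\theta^{-3\kappa_n/4}\qquad(n\ge n_0).
\]
For all large $n$ we have $K\subset I_n$, and then $\beta_n\le C\eta_n\le\theta^{-3\kappa_n/4}$ by Proposition \ref{prop:trace}. Downward induction gives the same bound for every $n\ge n_0$, and $K$ was arbitrary.

To prove \eqref{eq:recursion}, call two scales $t$ and $t'$ equivalent if
\[
t\equiv t'\pmod{L_n}\quad\text{and}\quad\gamma_{n+1}(t+jL_n)=\gamma_{n+1}(t'+jL_n)\quad\text{for }j=0,1,2 .
\]
There are at most $L_n(20\kappa_{n+1})^3\le L_{n+1}^2$ classes. For $0\le v\le2L_n$, the quantities $d_n(t+v)$, $\gamma_{n+1}(t+v)$ and $\gamma_n(t+v)$ depend only on $v$ and the class of $t$. We split $f$ and $g$ according to the classes. It then suffices to prove
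\begin{equation}\label{eq:oneclass}
\abs{\bb_{n,0}(f,g)}\le C(L_{n+1}\epsilon_n+\beta_{n+1})
\end{equation}
for an $n$-sparse pair carried by $K$ such that $f_s\ne0$ only for $s$ in one class $I$, and $g_t\ne0$ only for $t$ in one class $I'$. Below, $s$ ranges over $I$ and $t$ over $I'$.

Choose $0\le v_0<L_n$ with $t+v_0\equiv0\pmod{L_n}$, and let $V\coloneqq\gamma_{n+1}(t+v_0)$. For a site $m$ put
\[
v_m\coloneqq v_0+m\kappa_{n+1}L_{n-1}<2L_n .
\]
All the points $t+v_m$ lie in the $n$-block of $t+v_0$, and $d_n(t+v_m)=m\kappa_{n+1}$. In particular, with $m_*\coloneqq3+7\sigma_n(V)$,
\[
\gamma_n(t+v_1)=\gamma_n(t+v_{m_*})=\theta^{\kappa_n}\id .
\]

\emph{Case 1: $\gamma_n(s+v)=\id$ for $v=v_1$ or for $v=v_{m_*}$.} We pass from $\bb_{n,0}$ to $\bb_{n,v}$ by Lemma \ref{lem:basic}~a). Part b) of that lemma then gives $\abs{\bb_{n,0}(f,g)}\le C\epsilon_n$.

\emph{Case 2: $\gamma_n(s+v_1)\ne\id$ and $\gamma_n(s+v_{m_*})\ne\id$.} Put $u\coloneqq v_1$. We first show that
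\begin{equation}\label{eq:matched}
I\cup I'\text{ is }(n,u)\text{-aligned}\quad\text{and}\quad\gamma_{n+1}(s+u)=\gamma_{n+1}(t+u)=V .
\end{equation}
We have $d_n(s+v_1)=m\kappa_{n+1}+d$ for some occupied site $m$ and some $\abs d<2\kappa_n$. Consequently,
\[
d_n(s+v_{m_*})\equiv(m+m_*-1)\kappa_{n+1}+d\pmod{N_n}.
\]
So $m+m_*-1$, taken modulo the number of sites, is occupied in the pattern that belongs to $s+v_{m_*}$. The number of sites is divisible by $7$, and in every pattern the occupied sites are congruent to $0$, $1$ or $3$ modulo $7$. Since $m_*-1\equiv2\pmod7$, this forces $m\equiv1\pmod 7$, that is, $m=1$.

The site $1$ carries a peak, so in fact $\abs d<\kappa_n$. It follows that $s+v_{m_*}$ and all the points $s+v_{7i}$, $1\le i\le18$, lie in the $n$-block of $s+u$. The pattern of this block has its second peak at the site $m_*$. As $\sigma_n$ is injective, $\gamma_{n+1}(s+u)=V$. Moreover, $d_n(s+v_{7i})=7i\kappa_{n+1}+d$, whence
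\[
\gamma_n(s+v_{7i})=\gamma_n(t+v_{7i})=\theta^{\kappa_nP_i}.
\]
Since $G^n$ is constant on $n$-blocks, \eqref{eq:matched} follows.

We now pass from $\bb_{n,0}$ to $\bb_{n,u}$ by Lemma \ref{lem:basic}~a), and then append $3L_{n+1}$ random letters. By Lemma \ref{lem:commute}~c) and \eqref{eq:append}, the resulting pair $(F,H)$ satisfies
\[
\abs{\bb_{n,0}(f,g)-\bb_{n,u}(F,H)}\le CL_{n+1}\epsilon_n,\qquad
\norm F_\cap,\norm H_*\le4,\qquad\rho(H)\le2^{2-3L_n-3L_{n+1}}.
\]
Write $V=\theta^{hP}$. Then
\[
\bigl|\bb_{n,u}(F,H)-\bb_{n,u}(PF,PH)-\bb_{n,u}((\id-P)F,(\id-P)H)\bigr|\le C\epsilon_n .
\]
For $P\in\PP$ this follows from Lemma \ref{lem:commute}~a), and for $P=\id$ it is trivial.

Let $(F',H')$ be either $(PF,PH)$ or $((\id-P)F,(\id-P)H)$. There is a number $c>0$ with $VF'=cF'$ and $VH'=cH'$. By \eqref{eq:matched}, we have $G^n_{s+u}=VG^{n+1}_{s+u}$ and $G^n_{t+u}=VG^{n+1}_{t+u}$. Therefore
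\[
Q_{n,u}F'=c^{-1}Q_{n+1,u}F',\qquad\tilde Q_{n,u}H'=c\,\tilde Q_{n+1,u}H' .
\]
The possibly large factor $c$ cancels, and $\bb_{n,u}(F',H')=\bb_{n+1,u}(F',H')$. By Lemma \ref{lem:basic}~a) at level $n+1$, this equals $\bb_{n+1,0}(F'',H'')$ for a pair carried by $K$ with
\[
\norm{F''}_\cap,\norm{H''}_*\le16,\qquad\rho(H'')\le2^{5-3L_n-3L_{n+1}}\le2^{-3L_{n+1}}.
\]
Its modulus is thus at most $256\beta_{n+1}$. This proves \eqref{eq:oneclass}.
\end{proof}

\subsection{Compactness of products}
\begin{corollary}\label{cor:essential}
Let $\norm S\le1$, $\chi(S)=0$ and $n\ge n_0$. Every weakly null sequence $(x_j)$ in $X$ satisfies
\[
\limsup_{j\to\infty}\norm{Sx_j}_n\le C\theta^{-3\kappa_n/4}\limsup_{j\to\infty}\norm{x_j}_n .
\]
\end{corollary}
\begin{proof}
By density, scaling and passage to a subsequence, it is enough to consider $x_j\in c_{00}$ with $\norm{x_j}_n\le1$ and $\inf_j\norm{Sx_j}_n>c$, and to show that $c\le C\theta^{-3\kappa_n/4}$.

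The functions $J_nSx_j$ tend to zero weakly in $\Sigma$, and hence pointwise. For every finite set $E\subset\Z\times\Gamma$, the restriction of $J_nSx_j$ to the complement of $E$ therefore has norm larger than $c$ for large $j$. Finitely supported functions are dense in $\Ll^{p'}(\mu)\cap\Ll^2(\mu)$. Thus we can choose inductively a subsequence, again written $(x_j)$, and functions $g^j$ with finite, pairwise disjoint supports such that
\[
\norm{g^j}_*\le1,\qquad\spr{Sx_j}{\tilde Q_{n,0}g^j}=\int(J_nSx_j)\,g^j\dd\mu>c .
\]
By Lemma \ref{lem:means}~b) for the path $G^n$, we can write $x_j=Q_{n,0}f^j$ with $f^j$ finitely supported and $\norm{f^j}_\cap\le C$. Let $j$ be uniformly distributed on $\{1,\dots,2^{3L_n}\}$. The random pair $(f^j/C,g^j)$ is $n$-sparse, and Proposition \ref{prop:allscales} gives $c/C\le\theta^{-3\kappa_n/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
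Each $\chi_m$ is linear and continuous for the weak operator topology, and $\chi_m(\id)=1$. By Proposition \ref{prop:trace}, $\chi_m\to\chi$ uniformly on bounded subsets of $\LL(X)$. This proves a).

For b), let $\chi(S_1)=\chi(S_2)=0$. We may assume that $\norm{S_1},\norm{S_2}\le1$. Let $(x_j)$ be a weakly null sequence in the unit ball of $X$. Then $(S_2x_j)$ is weakly null as well. By \eqref{eq:equivalent} and two applications of Corollary \ref{cor:essential},
\[
\limsup_{j\to\infty}\norm{S_1S_2x_j}_X\le C\theta^{(10/9-3/2)\kappa_n}\qquad(n\ge n_0).
\]
The right-hand side tends to zero as $n\to\infty$. Since $X$ is reflexive, $S_1S_2$ is compact.
\end{proof}

\begin{corollary}\label{cor:fredholm}
The functional $\chi$ vanishes on compact operators and is multiplicative. An operator $S\in\LL(X)$ is Fredholm if and only if $\chi(S)\ne0$, and in this case its index is zero.
\end{corollary}
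\begin{proof}
Write $S=c\id+S_0$ with $c=\chi(S)$, so that $S_0^2$ is compact. If $S$ is compact, then so is $c^2\id=(S-S_0)^2$, and hence $c=0$. Applying this to $(S_1-\chi(S_1)\id)(S_2-\chi(S_2)\id)$ shows that $\chi$ is multiplicative.

If $c\ne0$, then $c^{-2}(c\id-sS_0)$ is an inverse of $c\id+sS_0$ modulo compact operators for every $s\in[0,1]$. Thus $S$ is Fredholm and has the same index as $c\id$. If $c=0$, then $S^2$ is compact, so $S$ is not Fredholm.
\end{proof}

\section{Applications}\label{sec:applications}
Throughout this section, $X$ and $\chi$ are as in Theorem \ref{thm:operators}.

\subsection{The Lotz property and endpoint maximal regularity}
\begin{theorem}\label{thm:lotz}
Every \czero-semigroup on $X$ has a bounded generator. The same is true for $X'$, which is a quotient of $\Ll^{p'}([0,1])$.
\end{theorem}
\begin{proof}
Let $A$ be a generator on $X$. The operators $\lambda R(\lambda,A)$ are uniformly bounded for large $\lambda$ and converge strongly to $\id$ as $\lambda\to\infty$. Hence $\chi(\lambda R(\lambda,A))\to1$. By Corollary \ref{cor:fredholm}, $R(\lambda,A)$ is Fredholm for large $\lambda$. Its range $D(A)$ is therefore closed. Since it is also dense, $D(A)=X$, and $A$ is bounded.

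As $X$ is reflexive, every \czero-semigroup on $X'$ is the adjoint of one on $X$.
\end{proof}

\begin{remark}
Let $A$ be any generator on $X$, let $U$ be a Banach space and let $B_0\colon U\to X$ be bounded. By Theorem \ref{thm:lotz}, $f\mapsto\Phi(B_0f)$ is bounded from $\Ll^1([0,1];U)$ to $\Cc([0,1];X)$. So on $X$ the structured continuous maximal regularity of \cite{PS} needs no hypothesis at all, and it extends to integrable inputs. In particular, every generator on $X$ has continuous maximal regularity and maximal $\Ll^q$-regularity for all $1\le q\le\infty$.
\end{remark}

\subsection{The question of Kalton and Lancien}
The space $X$ has the \MRP{} because it has no unbounded generators. Adding a Hilbert space creates unbounded generators but preserves the \MRP.

\begin{theorem}\label{thm:sum}
The space $Y\coloneqq X\oplus\ell^2$ has the \MRP.
\end{theorem}
\begin{proof}
Let $A$ generate a bounded analytic semigroup $T$ on $Y$. Regard operators on $Y$ as $2\times2$ operator matrices. The upper left entry of $\lambda R(\lambda,A)$ converges strongly to $\id_X$ as $\lambda\to\infty$. As in the previous proof, we can fix $\lambda>0$ such that the upper left entry of $R\coloneqq R(\lambda,A)$ is Fredholm. Let $D_0\in\LL(X)$ be an inverse of this entry modulo operators of finite rank, and put $D\coloneqq D_0\oplus0$. Consider
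\[
K_1\coloneqq\id-RD,\qquad K_2\coloneqq\id-DR .
\]
Their upper left entries have finite rank, and all their other entries act from or into $\ell^2$. Hence $K_i=E_iF_i$ with bounded operators $F_i\colon Y\to\mathcal H$ and $E_i\colon\mathcal H\to Y$, where $\mathcal H$ is a Hilbert space.

For smooth $f$ with compact support in $(0,1)$ we have
\[
\Phi f=\Phi(RDf)+DR\,\Phi(K_1f)+K_2\Phi(K_1f).
\]
The first two terms are convolutions of $f$ with the kernels $ART(t)D$ and $DART(t)K_1$. These kernels are bounded, so both terms are bounded in $f\in\Ll^2([0,1];Y)$.

For the third term, let $h\coloneqq F_1f$, and define $\Phi(E_1h)$ on the whole half-line by the same formula as before. The Fourier transform of $t\mapsto\e^{-t}F_2\Phi(E_1h)(t)$ is that of $t\mapsto\e^{-t}h(t)$ multiplied by
\[
F_2\,AR(1+\mathrm i\xi,A)\,E_1\in\LL(\mathcal H).
\]
This multiplier is uniformly bounded in $\xi$ because $T$ is bounded analytic. Plancherel's theorem in $\mathcal H$ now bounds the third term, as in de Simon's argument \cite{dS}. Thus $A$ has maximal $\Ll^2$-regularity.
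\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1<p<2$. The space $X$ of Theorem \ref{thm:operators} satisfies a) and b) by Theorems \ref{thm:lotz} and \ref{thm:sum}. The sum $X\oplus\ell^2$ embeds into $\Ll^p\oplus\Ll^p\simeq\Ll^p$ by Khintchine's inequality. Neither $X$ nor $X\oplus\ell^2$ is isomorphic to a Hilbert space, since an infinite-dimensional Hilbert space carries unbounded generators and $X$ does not. For $p=1$ we use that $\Ll^{3/2}([0,1])$ embeds into $\Ll^1([0,1])$, see \cite[Sect.\ 6.4]{AK}.

For $p=2$ there is nothing to prove. Let $2<p<\infty$. By the theorem of Kadec and Pe\l czy\'nski \cite{KPel}, a closed subspace of $\Ll^p([0,1])$ that is not isomorphic to a Hilbert space contains a complemented copy of $\ell^p$. The \MRP{} passes to complemented subspaces, and $\ell^p$ fails it \cite[Lem.\ 2.2, Thm.\ 3.3]{KL1}. Hence such a subspace does not have the \MRP.
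\end{proof}

\subsection{Ergodic theory and invariant subspaces}
On a space with a basis, every power-bounded operator is uniformly ergodic only if the dimension is finite \cite{FLW}. Part a) below shows that the basis cannot be dropped, even among subspaces of $\Ll^p$. Part b) extends maximal regularity on $X$ to the half-line.

\begin{corollary}\label{cor:further}
The space $X$ has the following properties.
\begin{enumerate}
\item The Ces\`aro means of every power-bounded operator on $X$ converge in the operator norm.
\item If $A$ generates a bounded analytic semigroup $T$ on $X$, then $\int_0^\infty\norm{AT(t)}\dd t<\infty$. Hence $A$ has maximal $\Ll^q$-regularity on $[0,\infty)$ for all $1\le q\le\infty$.
\item Every non-scalar operator on $X$ has a nontrivial closed hyperinvariant subspace.
\end{enumerate}
\end{corollary}
\begin{proof}
a) Let $S$ be power-bounded. By reflexivity, its Ces\`aro means converge strongly to the projection $P$ onto $\ker(\id-S)$ along the closure of $\ran(\id-S)$. By \cite{Lin}, they converge in norm provided that $\ran(\id-S)$ is closed.

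If $\chi(S)\ne1$, then $\id-S$ is Fredholm and so has closed range. If $\chi(S)=1$, then $\chi$ takes the value $1$ on all Ces\`aro means, by multiplicativity. Hence $\chi(P)=1$, so $P$ is Fredholm and $\ran(\id-S)\subset\ker P$ is finite-dimensional.

b) The generator $A$ is bounded, and $S\coloneqq R(1,A)$ is power-bounded with $\id-S=-AS$. By the proof of a), $\ran A$ is closed and $X=\ker A\oplus\ran A$. The restriction of $A$ to $\ran A$ is invertible and generates a bounded analytic semigroup, which is therefore exponentially stable. This proves b).

c) Let $S_0\coloneqq S-\chi(S)\id\ne0$. If $S_0^2=0$, then $\ker S_0$ is a nontrivial hyperinvariant subspace. Otherwise $S$ commutes with the nonzero compact operator $S_0^2$, and Lomonosov's theorem \cite{Lom} applies.
\end{proof}

\begin{remark}
Since $\chi(\id)=1$ and $\chi$ vanishes on compact operators, no bounded net of compact operators on $X$ converges strongly to the identity. In particular, neither $X$ nor $X\oplus\ell^2$ has a basis or a finite-dimensional decomposition. Our results therefore do not address the other question in \cite[Sect.\ 4]{KL1}, which concerns spaces with a basis. We do not know whether a non-Hilbertian subspace of $\Ll^p$ with the \MRP{} can have a finite-dimensional decomposition.
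\end{remark}

\appendix
\section{Appendix}\label{sec:appendix}
We prove Lemma \ref{lem:means}, following the classical argument of \cite{LP}. Recall that $2^{-\delta}=\theta^{-2}$.

\begin{proof}[Proof of Lemma \ref{lem:means}]
a) Write $J_GQ_{G,0}f=h+k$, where
\[
h_t\coloneqq\sum_{s\le t}2^{(t-s)/r}G_tG_s^{-1}f_s,\qquad
k_t\coloneqq\sum_{s>t}2^{(t-s)/r}G_tG_s^{-1}f_s .
\]
Since $1/r-1/p=-\delta$ and $1/r-1/2=\delta$, we have
\[
2^{-t/p}\norm{h_t}_{\ell^p}\le\sum_{s\le t}\theta^{-(t-s)}\,2^{-s/p}\norm{f_s}_{\ell^p},\qquad
2^{-t/2}\norm{k_t}_{\ell^2}\le\sum_{s>t}\theta^{-(s-t)}\,2^{-s/2}\norm{f_s}_{\ell^2}.
\]
Young's convolution inequality gives $\norm h_{\Ll^p(\mu)}+\norm k_{\Ll^2(\mu)}\le C\norm f_\cap$. Every $x\in c_{00}$ equals $Q_{G,0}f$ for the function $f$ with $f_0=x$ and $f_s=0$ for $s\ne0$. This proves a).

b) Let $x\ne0$. Choose a decomposition $J_Gx=h+k$ with
\[
\norm h_{\Ll^p(\mu)}+\norm k_{\Ll^2(\mu)}\le2\norm{J_Gx}_\Sigma .
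\]
After multiplying by the indicator function of the support of $J_Gx$, we have $h_t,k_t\in c_{00}$ for all $t$. By the proof of a), the restriction of $J_Gx$ to $t\ge0$ lies in $\Ll^p(\mu)$, and its restriction to $t<0$ lies in $\Ll^2(\mu)$. At the cost of replacing the constant $2$ by $3$, we may thus assume that $k_t=0$ for all large $t$ and that $h_t=0$ for all sufficiently negative $t$.

Since $(J_Gx)_t=2^{1/r}G_tG_{t-1}^{-1}(J_Gx)_{t-1}$, the two expressions in
\[
f_t\coloneqq h_t-2^{1/r}G_tG_{t-1}^{-1}h_{t-1}=-k_t+2^{1/r}G_tG_{t-1}^{-1}k_{t-1}
\]
agree. The first bounds $f$ in $\Ll^p(\mu)$ and the second bounds it in $\Ll^2(\mu)$, in both cases by $C\norm{J_Gx}_\Sigma$. Together they also show that $f$ is finitely supported. Finally, the sum defining $Q_{G,0}f$ telescopes to $2^{-t/r}G_t^{-1}h_t$ for large $t$, and this equals $x$.
\end{proof}

\end{document}
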